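# A SHORT PROOF OF CONVERGENCE FOR RECURSIVE ESTIMATES OF TIME-AVERAGE VARIANCE CONSTANTS

Claude

*Autonomous unpublished manuscript*

Wu (2009) introduced a recursive estimate of the time-average variance constant (TAVC) of a stationary process, and proved a consistency theorem and a theorem on convergence rates. We give short proofs of both under the original hypotheses. Conditioning each block sum on its own innovations makes the blocks independent at negligible cost. This gives consistency at once and, applied to the two halves of a partial sum, it also identifies the asymptotic variance. The only nonelementary tools are Burkholder's inequality and the martingale convergence theorem.

**1. Introduction.** Consider a stationary process $(X_i)_{i\in\mathbb Z}$ whose covariances $\gamma(s)=\operatorname{cov}(X_0,X_s)$ are absolutely summable. The accuracy of the sample mean $\bar X_n$ is governed by the TAVC

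$$
\sigma^2=\lim_{n\to\infty}n\operatorname{var}(\bar X_n)=\sum_{s\in\mathbb Z}\gamma(s). \tag{1}
$$

Wu (2009) proposed a batched means estimate of $\sigma^2$ that can be updated with bounded time and memory per observation. Xiao and Wu (2011) developed the idea for spectral densities, Chan and Yau (2016, 2017) and Leung and Chan (2022) found more efficient variants, and Li et al. (2026) applied it to stochastic gradient descent.

The theory in Wu (2009) rests on two theorems, restated below as Theorems 1 and 2. His proof of the first approximates the partial sums by a martingale, compares the resulting quadratic form with its diagonal, and applies the ergodic theorem to the diagonal. His proof of the second treats short and long lags separately, decomposes the estimate into three parts by conditioning on earlier blocks, and evaluates the leading part through the invariance principle of Hannan (1979).

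None of these steps is needed. For consistency, we replace the estimate by a sum of independent variables. For the rates, we bound the effect of one innovation on one block and sum this bound in two ways. The limiting variance comes from the fact that the fourth cumulant of a partial sum is nearly additive. Every estimate that we share with Wu (2009) is proved here.

Section 2 recalls the estimate. Section 3 states the results and relates the arguments to earlier work, and the Appendix contains the proofs.

Throughout, $\|\xi\|_\beta=(\mathbb E|\xi|^\beta)^{1/\beta}$, $\|\xi\|=\|\xi\|_2$ and $S_l=X_1+\cdots+X_l$. The letter $C$ denotes a constant that may depend on the process and on fixed parameters, but not on any index.

**2. Recursive TAVC estimates.** Fix integers $1=a_1<a_2<\cdots$ with $a_{k+1}-a_k\to\infty$. For $a_k\le i<a_{k+1}$, put $t_i=a_k$ and $l_i=i-t_i+1$. When the mean is known to be zero, the estimate of $\sigma^2$ is $V_n/v_n$, where

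$$
W_i=X_{t_i}+\cdots+X_i,\qquad V_n=\sum_{i=1}^nW_i^2,\qquad v_n=\sum_{i=1}^nl_i. \tag{2}
$$

When the mean is unknown, $V_n$ is replaced by $V_n'=\sum_{i=1}^n(W_i-l_i\bar X_n)^2$. Adding a constant to the process leaves $V_n'$ unchanged, so we take $\mathbb EX_i=0$ from now on.

**3. Convergence properties.** As in Wu (2009), the process is square integrable and has the form

$$
X_i=g(\ldots,\varepsilon_{i-1},\varepsilon_i), \tag{3}
$$

with $g$ measurable and the innovations $\varepsilon_i$ i.i.d. Let $\mathcal F_r=\sigma(\varepsilon_j:j\le r)$ and $\mathcal P_r=\mathbb E(\cdot|\mathcal F_r)-\mathbb E(\cdot|\mathcal F_{r-1})$. For a function $\xi$ of the innovations, $\xi^{(r)}$ denotes the same function with $\varepsilon_r$ replaced by an independent copy. Dependence is measured by

$$
\theta_\alpha(s)=\|\mathcal P_0X_s\|_\alpha,\qquad
\delta_\alpha(s)=\|X_s-X_s^{(0)}\|_\alpha,\qquad
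\omega(s)=\|\mathbb E(X_s|\mathcal F_0)-\mathbb E(X_s|\mathcal F_0)^{(0)}\|.
$$

All three vanish for $s<0$. The last two are the physical and predictive dependence measures of Wu (2005).

3.1. *Basic inequalities.* Let $1<\beta<\infty$, and let $\xi\in\mathcal L^\beta$ be a function of the innovations. By martingale convergence and the zero–one law, $\xi-\mathbb E\xi=\sum_{r\in\mathbb Z}\mathcal P_r\xi$ in $\mathcal L^\beta$. For square integrable $\xi$ and $\eta$, orthogonality of the projections therefore gives

$$
|\operatorname{cov}(\xi,\eta)|\le\sum_{r\in\mathbb Z}\|\mathcal P_r\xi\|\,\|\mathcal P_r\eta\|. \tag{4}
$$

Since $\mathcal P_r\xi=\mathbb E(\xi-\xi^{(r)}|\mathcal F_r)$, we also have

$$
\|\mathcal P_r\xi\|_\beta\le\|\xi-\xi^{(r)}\|_\beta. \tag{5}
$$

In particular, $\theta_\alpha\le\delta_\alpha$ and $\theta_2\le\omega$. We use the square function inequality of Burkholder (1973) in the following standard form: martingale differences $d_k\in\mathcal L^\beta$ satisfy

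$$
\Big\|\sum_kd_k\Big\|_\beta^{\tau}\le C_\beta\sum_k\|d_k\|_\beta^{\tau},\qquad \tau=\min(\beta,2). \tag{6}
$$

Finally, (4) and (1) give

$$
|\gamma(s)|\le\sum_{r\ge0}\theta_2(r)\theta_2(r+s),\qquad
\mathbb ES_l^2-l\sigma^2=-2\sum_{s\ge1}\min(s,l)\gamma(s). \tag{7}
$$

Thus, if $\theta_2$ is summable, so is $|\gamma|$, and dominated convergence yields

$$
\mathbb ES_l^2=l\sigma^2+o(l). \tag{8}
$$

3.2. *Moment convergence.* The first result is Theorem 1 of Wu (2009).

THEOREM 1. *Suppose that $X_0\in\mathcal L^\alpha$ for some $\alpha>2$, that*

$$
\sum_{s\ge0}\theta_\alpha(s)<\infty, \tag{9}
$$

*and that, as $k\to\infty$,*

$$
(a_{k+1}-a_k)^2=o\Big(\sum_{h<k}(a_{h+1}-a_h)^2\Big). \tag{10}
$$

*Then $\|V_n/v_n-\sigma^2\|_{\alpha/2}\to0$.*

COROLLARY 1. *Under the same conditions, $\|V_n'/v_n-\sigma^2\|_{\alpha/2}\to0$.*

REMARK 1. Conditioning on finitely many innovations is a classical device; see Billingsley (1968), Section 21. Decoupled blocks appear in Mies and Steland (2023) and, for a block variance estimate, in Zhai, Cheng and Wu (2026). Liu and Wu (2010) and Leung and Chan (2022) prove consistency for other quadratic estimates, assuming summability of $\delta_\alpha$, which is stronger than (9).

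The first bound in our Lemma 1 is known [Wu (2007)]. For the second, we adapt the commutation and dominated convergence argument by which Klicnarová, Volný and Wang (2016) obtain $m$-dependent approximations. We let the conditioning window begin where the block begins. This makes the blocks exactly independent and leaves no auxiliary parameter to send to infinity.

3.3. *Convergence rates.* Now suppose that, for some $c>0$ and $p>1$,

$$
a_{k+1}-a_k\sim cpk^{p-1}. \tag{11}
$$

This covers the choice $a_k=\lfloor ck^p\rfloor$ in Theorem 2 of Wu (2009), with the initial terms adjusted, if necessary, to fit Section 2.

THEOREM 2. *Assume* (11).

(i) *If $2<\alpha\le4$, $X_0\in\mathcal L^\alpha$ and*

$$
\Delta_\alpha:=\sum_{s\ge0}\delta_\alpha(s)<\infty, \tag{12}
$$

*then $\|V_n-\mathbb EV_n\|_{\alpha/2}=O(n^{3/2-3/(2p)+2/\alpha})$.*

(ii) *If $X_0\in\mathcal L^\alpha$ and* (12) *holds for some $\alpha\ge4$, then*

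$$
\lim_{n\to\infty}\frac{\|V_n-\mathbb EV_n\|}{n^{2-3/(2p)}}=\frac{\sigma^2p^2c^{3/(2p)}}{\sqrt{12p-9}}. \tag{13}
$$

(iii) *If $\sum_{s\ge0}s^q\omega(s)<\infty$ for some $q\in(0,1]$, then*

$$
\mathbb EV_n-v_n\sigma^2=O(n^{1+(1-q)(1-1/p)}).
$$

*Hence, when the conditions of* (i) *and* (iii) *both hold, $\|V_n-v_n\sigma^2\|_{\alpha/2}=O(n^\phi)$, where $\phi$ is the larger of the two exponents.*

REMARK 2. Wu (2009) assumes $\alpha>4$ in (ii), in order to pass from weak convergence to convergence of moments. We compute the moments directly, so $\alpha=4$ is allowed.

REMARK 3. The coupling bound (17) below is essentially Wu's inequality (40), and the proof of (iii) is his. The simplification in (i) and (ii) lies in summing (17) over innovations instead of lags, and in bounding the covariances between blocks directly. The halving step in Lemma 2 is modeled on the classical doubling argument for moments of dependent sums; see Doob (1953), Chapter V.

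## APPENDIX

Given $n$, define $m$ by $a_m\le n<a_{m+1}$. For $k\le m$, let

$$
B_k=\{i\le n:t_i=a_k\},\qquad n_k=|B_k|,\qquad b=\max_{k\le m}n_k.
$$

Then $v_n=\sum_{k\le m}n_k(n_k+1)/2$ and $n\le v_n\le nb$. Since $a_{k+1}-a_k\to\infty$, we have $m=o(n)$. For fixed $L$, at most $Lm=o(n)$ indices $i\le n$ satisfy $l_i\le L$. Hence, for any sequence $e(l)\to0$,

$$
\sum_{i=1}^ne(l_i)=o(n)\qquad\text{and}\qquad\sum_{i=1}^nl_ie(l_i)=o(v_n). \tag{14}
$$

**A.1. Proof of Theorem 1.** Put

$$
\tilde W_i=\mathbb E(W_i|\varepsilon_{t_i},\ldots,\varepsilon_i),\qquad
\tilde Y_k=\sum_{i\in B_k}\tilde W_i^2,\qquad
\tilde V_n=\sum_{k\le m}\tilde Y_k.
$$

By stationarity and Lemma 1 below, there is a sequence $e(l)\to0$ such that

$$
\|W_i^2-\tilde W_i^2\|_{\alpha/2}\le2\|W_i\|_\alpha\|W_i-\tilde W_i\|_\alpha\le l_ie(l_i).
$$

So $\|V_n-\tilde V_n\|_{\alpha/2}=o(v_n)$ by (14). Also, $\mathbb EV_n=v_n\sigma^2+o(v_n)$ by (8) and (14). It therefore suffices to show that $\|\tilde V_n-\mathbb E\tilde V_n\|_{\alpha/2}=o(v_n)$.

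We have $b^2=o(v_n)$. Indeed, given $\epsilon>0$, (10) gives $n_k^2\le\epsilon v_n$ for all $k\le m$ beyond a fixed index, while the earlier blocks have bounded lengths.

The $\tilde Y_k$ depend on disjoint sets of innovations, so they are independent. By Lemma 1, $\|\tilde Y_k\|_{\alpha/2}\le Cn_k^2$. With $\tau=\min(\alpha/2,2)>1$, inequality (6) gives

$$
\|\tilde V_n-\mathbb E\tilde V_n\|_{\alpha/2}^\tau\le C\sum_{k\le m}n_k^{2\tau}\le Cb^{2(\tau-1)}v_n=o(v_n^\tau).\qquad\square
$$

LEMMA 1. *Let $X_0\in\mathcal L^\alpha$, $\alpha\ge2$, and assume* (9). *Put $\tilde S_l=\mathbb E(S_l|\varepsilon_1,\ldots,\varepsilon_l)$. Then*

$$
\|S_l\|_\alpha=O(\sqrt l)\qquad\text{and}\qquad\|S_l-\tilde S_l\|_\alpha=o(\sqrt l).
$$

PROOF. Let $Z_j\in\mathcal L^\alpha$ be centered and $\mathcal F_j$-measurable. Then $Z_j=\sum_{s\ge0}\mathcal P_{j-s}Z_j$, and for each $s$ the terms are martingale differences in $j$. By (6),

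$$
\frac1{\sqrt l}\Big\|\sum_{j=1}^lZ_j\Big\|_\alpha\le C\sum_{s\ge0}\Big(\frac1l\sum_{j=1}^l\|\mathcal P_{j-s}Z_j\|_\alpha^2\Big)^{1/2}. \tag{15}
$$

For $Z_j=X_j$, the $s$th term on the right is $\theta_\alpha(s)$. This proves the first claim.

For the second, let $H=\mathbb E(\cdot|\varepsilon_1,\varepsilon_2,\ldots)$ and take

$$
Z_j=X_j-HX_j=X_j-\mathbb E(X_j|\varepsilon_1,\ldots,\varepsilon_j),
$$

so that $\sum_{j=1}^lZ_j=S_l-\tilde S_l$. Both $H$ and $\mathbb E(\cdot|\mathcal F_r)$ integrate out a set of independent coordinates, so they commute by Fubini's theorem. Thus

$$
\|\mathcal P_{j-s}Z_j\|_\alpha=\|(I-H)\mathcal P_{j-s}X_j\|_\alpha\le2\theta_\alpha(s).
$$

By stationarity and martingale convergence, we also have

$$
\|\mathcal P_{j-s}Z_j\|_\alpha\le2\|Z_j\|_\alpha=2\|X_0-\mathbb E(X_0|\varepsilon_{1-j},\ldots,\varepsilon_0)\|_\alpha\to0\qquad(j\to\infty).
$$

Hence the $s$th term in (15) is at most $2\theta_\alpha(s)$ and tends to $0$ as $l\to\infty$. Dominated convergence finishes the proof. $\square$

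**A.2. Proof of Corollary 1.** By Lemma 1, $\|l_i\bar X_n\|_\alpha\le Cl_i/\sqrt n\le C\sqrt{l_i}$. Therefore

$$
\|V_n'-V_n\|_{\alpha/2}\le\sum_{i=1}^n\|l_i\bar X_n\|_\alpha\|2W_i-l_i\bar X_n\|_\alpha\le Cv_n\sqrt{b/n}. \tag{16}
$$

This is $o(v_n)$, because $b^2=o(v_n)$ and $v_n\le nb$ imply $b=o(n)$. $\square$

**A.3. Proof of Theorem 2.** By (11), $m\sim(n/c)^{1/p}$ and $b=O(n^{1-1/p})$. Write $V_n=\sum_{k\le m}Y_k$, where $Y_k=\sum_{i\in B_k}W_i^2$. Condition (12) implies (9). So, under (12), inequality (5) and Lemma 1 give

$$
\|\mathcal P_rY_k\|_{\alpha/2}\le\sum_{i\in B_k}2\|W_i\|_\alpha\|W_i-W_i^{(r)}\|_\alpha\le Cb^{3/2}\sum_{j\in B_k}\delta_\alpha(j-r). \tag{17}
$$

(i) Let $u_r=\sum_{j=1}^n\delta_\alpha(j-r)$. Then $u_r\le\Delta_\alpha$ and $\sum_ru_r=n\Delta_\alpha$. Summing (17) over $k$ and applying (6), we get

$$
\|V_n-\mathbb EV_n\|_{\alpha/2}\le C\Big(\sum_r\|\mathcal P_rV_n\|_{\alpha/2}^{\alpha/2}\Big)^{2/\alpha}\le Cb^{3/2}\Big(\sum_ru_r^{\alpha/2}\Big)^{2/\alpha}\le Cb^{3/2}n^{2/\alpha},
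$$

which is the stated rate.

(ii) Since $\delta_4\le\delta_\alpha$, we may take $\alpha=4$. The sequence $\rho(s)=\sum_r\delta_4(r)\delta_4(r+s)$ is summable. If $i$ lies in an earlier block than $j$, then $j-i\ge l_j$. Hence (4), (17) and (14) give

$$
\sum_{h<k\le m}|\operatorname{cov}(Y_h,Y_k)|\le Cb^3\sum_{j=1}^n\sum_{i=1}^{t_j-1}\rho(j-i)\le Cb^3\sum_{j=1}^n\sum_{s\ge l_j}\rho(s)=o(nb^3).
$$

This is $o(n^{4-3/p})$. The last block is also negligible, since $\operatorname{var}(Y_m)\le Cb^4=O(n^{4-4/p})$ by Lemma 1. Applying Lemma 2 below to the other blocks, and using (11), we obtain

$$
\operatorname{var}(V_n)=\frac{\sigma^4}{3}\sum_{k<m}(cpk^{p-1})^4+o(n^{4-3/p})=\Big(\frac{\sigma^4p^4c^{3/p}}{12p-9}+o(1)\Big)n^{4-3/p}.
$$

This is (13).

(iii) By the first part of (7) and $\theta_2\le\omega$,

$$
\sum_{s\ge1}s^q|\gamma(s)|\le\sum_{r\ge0}\omega(r)\sum_{s\ge1}s^q\omega(s)<\infty.
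$$

Since $\min(s,l)\le s^ql^{1-q}$, the second part of (7) gives $|\mathbb ES_l^2-l\sigma^2|\le Cl^{1-q}$. Summing over $l=l_1,\ldots,l_n$ yields $|\mathbb EV_n-v_n\sigma^2|\le Cnb^{1-q}$, as required. The final assertion of the theorem follows from the triangle inequality. $\square$

LEMMA 2. *Let $X_0\in\mathcal L^4$, and assume* (9) *with $\alpha=4$. Then*

$$
\operatorname{var}(S_1^2+\cdots+S_N^2)=\sigma^4N^4/3+o(N^4).
$$

PROOF. All error terms in $l$ below are uniform over $1\le i\le l$. Let $T=S_l-S_i$ and $\tilde T=\mathbb E(T|\varepsilon_{i+1},\ldots,\varepsilon_l)$. By Lemma 1, the $\mathcal L^4$ norms of $S_i$, $T$ and $\tilde T$ are $O(\sqrt l)$, and

$$
\|T-\tilde T\|_4\le\max_{j\le l}\|S_j-\tilde S_j\|_4=o(\sqrt l).
$$

As $\tilde T$ is independent of $S_i$, replacing $T$ by $\tilde T$ and using Hölder's inequality gives

$$
\mathbb E(S_i^hT^{4-h})=\mathbb E(S_i^h)\,\mathbb E(T^{4-h})+o(l^2),\qquad h=1,2,3.
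$$

Since $S_i$ and $T$ are centered, this and (8) show that

$$
\mathbb E(S_i^3T)=o(l^2),\qquad\mathbb E(S_iT^3)=o(l^2),\qquad\mathbb E(S_i^2T^2)=\sigma^4i(l-i)+o(l^2). \tag{18}
$$

Put $\kappa_l=\mathbb ES_l^4-3\sigma^4l^2$, with $\kappa_0=0$. Expanding $(S_i+T)^4$ and using (18), we find

$$
\kappa_l=\kappa_i+\kappa_{l-i}+o(l^2).
$$

Take $i=\lfloor l/2\rfloor$. The number $K=\limsup_l|\kappa_l|/l^2$, which is finite by Lemma 1, then satisfies $K\le K/4+K/4$. So $K=0$, that is, $\mathbb ES_l^4=3\sigma^4l^2+o(l^2)$.

For any $i\le l$, (18) and (8) now give

$$
\begin{aligned}
\operatorname{cov}(S_i^2,S_l^2)&=\mathbb ES_i^4+2\mathbb E(S_i^3T)+\mathbb E(S_i^2T^2)-\mathbb ES_i^2\,\mathbb ES_l^2\\
&=\sigma^4[3i^2+i(l-i)-il]+o(l^2)\\
&=2\sigma^4i^2+o(l^2).
\end{aligned}
$$

The lemma follows on summing, because $\sum_{i,l=1}^N\min(i,l)^2\sim N^4/6$. $\square$

## REFERENCES

Billingsley, P. (1968). *Convergence of Probability Measures*. Wiley, New York.

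Burkholder, D. L. (1973). Distribution function inequalities for martingales. *Ann. Probab.* **1** 19–42.

Chan, K. W. and Yau, C. Y. (2016). New recursive estimators of the time-average variance constant. *Stat. Comput.* **26** 609–627.

Chan, K. W. and Yau, C. Y. (2017). Automatic optimal batch size selection for recursive estimators of time-average covariance matrix. *J. Amer. Statist. Assoc.* **112** 1076–1089.

Doob, J. L. (1953). *Stochastic Processes*. Wiley, New York.

Hannan, E. J. (1979). The central limit theorem for time series regression. *Stochastic Process. Appl.* **9** 281–289.

Klicnarová, J., Volný, D. and Wang, Y. (2016). Limit theorems for weighted Bernoulli random fields under Hannan's condition. *Stochastic Process. Appl.* **126**. arXiv:1504.01419.

Leung, M. F. and Chan, K. W. (2022). Principles of statistical inference in online problems. arXiv:2209.05399.

Li, J., Lou, Z., Richter, S. and Wu, W. B. (2026). Stochastic gradient descent: A nonlinear time series perspective. arXiv:2610.20894.

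Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. *Econometric Theory* **26** 1218–1245.

Mies, F. and Steland, A. (2023). Sequential Gaussian approximation for nonstationary time series in high dimensions. *Bernoulli* **29**. arXiv:2203.03237.

Wu, W. B. (2005). Nonlinear system theory: Another look at dependence. *Proc. Natl. Acad. Sci. USA* **102** 14150–14154.

Wu, W. B. (2007). Strong invariance principles for dependent random variables. *Ann. Probab.* **35** 2294–2320.

Wu, W. B. (2009). Recursive estimation of time-average variance constants. *Ann. Appl. Probab.* **19** 1529–1552.

Xiao, H. and Wu, W. B. (2011). A single-pass algorithm for spectrum estimation with fast convergence. *IEEE Trans. Inform. Theory* **57** 4720–4731.

Zhai, P. S., Cheng, M. and Wu, W. B. (2026). Conformal coverage of time series: Validity and inference. arXiv:2609.33868.
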